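\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\qed{{\hspace{2mm}{\hfill \small $\Box$}}}
\def\pf{{\noindent{\bf Proof.\hspace{2mm}}}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\vol{\mathop{\rm vol}\nolimits}
\def\area{\mathop{\rm area}\nolimits}
\def\length{\mathop{\rm length}\nolimits}

\begin{document}

\title{On quotients of knot groups, discrete representations, and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{General introduction}

Simon conjectured in the 1970s that a knot group maps onto only finitely many knot groups (\cite{Ki}, Problem 1.12). Boileau and Boyer \cite{BB} bounded the number of small quotients of a small knot manifold in terms of its $PSL_2(\mathbb C)$-character variety. They also raised the problem of finding all the discrete, non-elementary representations of its fundamental group. Simon's conjecture was then proved for two-bridge knots \cite{BBRW} and, by Agol and Liu \cite{AL}, in general. Finiteness theorems for maps of non-zero degree are due to Soma \cite{So}, to Boileau, Rubinstein and Wang \cite{BRW}, and to Liu \cite{Li}.

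In this paper we show that the number of hyperbolic knot groups which are quotients of a knot group is bounded by an explicit function of the volume of the knot alone. The same function controls the images of all its discrete, torsion free, non-elementary representations, up to a single Dehn filling. No assumption is made on essential surfaces or on degrees.

Manifolds will be compact, orientable, $3$-dimensional and, unless we say otherwise, connected. A manifold is {\it hyperbolic} if its interior carries a complete hyperbolic metric of finite volume, and we do not distinguish it from its interior when speaking of this metric. A {\it knot manifold} is an irreducible manifold bounded by an incompressible torus. The {\it hyperbolic part} of a knot manifold $M$ is the disjoint union of its hyperbolic JSJ pieces, and $\vol(M)$ denotes their total volume. A {\it virtual epimorphism} is a homomorphism with image of finite index.

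Let ${\cal B}$ be the family consisting of the exteriors of all knots in $S^3$ and of all hyperbolic manifolds $M$ with $b_1(M)\leq 1$. Throughout, $V\geq 2$ is a real number and $C$ denotes an absolute constant whose value may change from one occurrence to the next.

\subsection{Epimorphisms of knot groups}

\begin{thm}\label{knots}
Let $M\in{\cal B}$ be a knot manifold with $\vol(M)\leq V$. \\
$(1)$ There are at most $V^{CV}$ hyperbolic knot manifolds $N$ for which there is a virtual epimorphism $\pi_1(M)\to\pi_1(N)$. In particular, the group of a knot of volume at most $V$ maps onto at most $V^{CV}$ hyperbolic knot groups. \\
$(2)$ Suppose that $M$ is hyperbolic. As $N$ ranges over the exteriors of all knots in $S^3$ whose groups are quotients of $\pi_1(M)$, the hyperbolic part of $N$ takes at most $V^{CV}$ homeomorphism types.
\end{thm}

The bound cannot be much improved: in Example \ref{exponential} we construct hyperbolic knot manifolds for which the number in (1) is exponential in the volume. Nor can Seifert quotients be counted by volume (Remark \ref{hypotheses}). Since knot groups are Hopfian, we obtain a uniform bound on chains as well.

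\begin{cor}
A sequence of non-injective epimorphisms between hyperbolic knot groups which begins with a knot of volume at most $V$ has length at most $V^{CV}$.
\end{cor}

Theorem \ref{knots} does not follow from the estimates of \cite{AL}. These depend on the presentation length of $\pi_1(M)$, which is unbounded among knots of bounded volume, and they give finiteness by showing that a quotient has no very short geodesics. A bound on $\vol(M)$ allows the quotients to have arbitrarily short geodesics, and so there are infinitely many candidates. We show that once $M$ is given, each candidate is determined by $O(V\log V)$ bits of combinatorial data, however short its geodesics are.

\subsection{Discrete representations and Dehn filling}

Part (1) of Theorem \ref{knots} is a special case of our main result.

\begin{thm}\label{main}
Let $M\in{\cal B}$ with $\vol(M)\leq V$. There is a list of at most $V^{CV}$ hyperbolic manifolds $X$, each with $b_1(X)\leq b_1(M)$, which has the following property. Every hyperbolic manifold $N$ which admits a homomorphism $\pi_1(M)\to\pi_1(N)$ with non-abelian image is either on the list or a Dehn filling of a manifold on the list.
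\end{thm}

The manifolds on the list have at most one cusp, and they are closed when $b_1(M)=0$. The image of a discrete, torsion free, non-elementary representation $\pi_1(M)\to PSL_2(\mathbb C)$ is a lattice (Lemma \ref{core}), so the theorem applies to all such representations. This should be compared with Theorem 1.5 of \cite{BB}, where $M$ is small and the representations have non-zero volume.

We can also say which filling occurs when the representation kills a slope. Let $\lambda_M$ denote the longitudinal slope of $M$.

\begin{thm}\label{filling}
Let $M\in{\cal B}$ be a knot manifold with $\vol(M)\leq V$. There are at most $V^{CV}$ closed hyperbolic manifolds, and at most $V^{CV}$ pairs $(X,\phi)$ consisting of a hyperbolic knot manifold and a linear map $\phi:H_1(\partial M;\Q)\to H_1(\partial X;\Q)$, such that the following holds. If $\alpha\neq\lambda_M$ is a slope, $N$ is hyperbolic, and there is a non-trivial homomorphism $\pi_1(M(\alpha))\to\pi_1(N)$, then either $N$ is one of the closed manifolds, or $\phi(\alpha)\neq 0$ and $N\cong X(\phi(\alpha))$ for one of the pairs.
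\end{thm}

Unlike Theorem 1.7 of \cite{BB}, this includes maps of degree zero and slopes near boundary slopes. On the other hand it identifies only the targets. The homomorphisms themselves need not factor through $\pi_1(X)$ (\cite{AL}, Example 2.2).

Two related questions are not settled here. We do not know whether $V^{CV}$ can be replaced by $C^V$. Nor do we prove that epimorphisms of knot groups never increase volume (see \cite{SW}), the counterpart of Simon's genus inequality recently established by S\'anchez-Peralta \cite{SP}. Our arguments give that inequality only up to a constant factor.

\subsection{Organization of the paper and sources}

In \S\ref{presentations} we encode thick parts by combinatorial diagrams, as in \cite{BGLM}, and obtain presentations of size $O(V)$ relative to abelian subgroups. Such relative presentations were compared with volume by Delzant and Potyagailo \cite{DP}. In \S\ref{drilling} we show that a homomorphism from a group with $b_1\leq 1$ rarely lifts to a link exterior. Section \ref{straight} studies maps of $2$-complexes of bounded area. These two sections adapt arguments of Agol and Liu \cite{AL}, who build on Cooper \cite{Co} and White \cite{Wh}. In particular, Dehn extensions, the volume estimate of \S\ref{volume}, and the decomposition of the preimage of a tube into discs are taken from their work. The new step is in \S\ref{meridians}, where the meridians of the Margulis tubes are recovered from a short code. The theorems are proved in \S\ref{counting}.

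\section{Presentations and volume}\label{presentations}

\subsection{Thick parts and their diagrams}

Let $H$ be a hyperbolic manifold, possibly disconnected, and let $d(x)$ be the length of a shortest essential loop based at $x\in H$. The function $d$ is $2$-Lipschitz. Fix an absolute constant $\mu\in(0,1)$ such that the components of $\{d\leq\mu\}$ are cusp neighbourhoods and metric tubes about simple closed geodesics.

Call a primitive closed geodesic {\it short} if its length is less than $\mu/8$, and let $c_1,\ldots,c_k$ be the short geodesics of $H$. For $\mu/4\leq a\leq\mu$, the component of $\{d\leq a\}$ containing $c_j$ is a tube of some radius $r_j(a)$. The Lipschitz bound gives
$$r_j(\mu/4)\geq\mu/16,\qquad r_j(\mu/2)-r_j(\mu/4)\geq\mu/8,\qquad r_j(\mu)-r_j(\mu/2)\geq\mu/4. \eqno{(2.1.1)}$$
A closed tube $U_j$ about $c_j$ is {\it admissible} if its radius lies between $r_j(\mu/4)$ and $r_j(\mu/2)$. Given admissible tubes $U_1,\ldots,U_k$, remove from $H$ their interiors and the interiors of the cusp components of $\{d\leq\mu/2\}$. Call the result $H_*$. Its boundary consists of flat tori $T_j$, numbered so that $T_j=\partial U_j$ for $j\leq k$.

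\begin{lemma}\label{thick}
$(1)$ Each $\pi_1(T_j)$ is generated by two closed Euclidean geodesics $m_j,l_j$ of length at most $C\area(T_j)$. \\
$(2)$ There is a graph with at most $C\vol(H)$ vertices and valence at most $C$ such that the $2$-complex $\Lambda$ obtained by filling in its $3$-cycles admits a map to $H_*$ which is a bijection on components and an isomorphism on their fundamental groups. Each pair $m_j,l_j$ is represented by two edge loops with a common base vertex, and the total length of all these loops is at most $C\vol(H)$.
\end{lemma}

\pf (1) An essential loop on $T_j$ has length at least $\mu/4$. If it is essential in $H$, this holds because $d\geq\mu/4$ on $T_j$. Otherwise it is a multiple of a meridian, and its length is at least $2\pi\sinh(\mu/16)$. A reduced basis of a plane lattice satisfies $|m_j||l_j|\leq\frac{2}{\sqrt 3}\area(T_j)$, and (1) follows.

(2) We have $d\geq\mu/8$ on $H_*$. The regions removed from $H$ lift to horoballs and to tubes of radius at least $\mu/16$, and these lifts are at least $\mu/2$ apart. Set $\delta=\mu/10^4$. Every point of $H_*$ lies in a closed embedded ball of radius $\delta/2$ contained in $H_*$. Also, a loop in $H_*$ of length at most $100\delta$ is null-homotopic in $H_*$. Indeed it lifts to a small ball in $\mathbb H^3$ which meets at most one removed region and misses its axis, and a contraction in this ball can be pushed radially out of that region.

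Give $H_*$ its path metric, take a maximal $2\delta$-separated set as vertex set, and join two vertices when their distance is at most $6\delta$. Volume comparison bounds the number of vertices and their valence. Sending edges to shortest paths defines a map $\Lambda\to H_*$. It induces isomorphisms of fundamental groups, as one sees by subdividing loops and homotopies finely and moving their vertices to nearest points of the net. In the same way, a loop of length $\ell\geq\mu/4$ is represented by an edge loop of length at most $C\ell$. Finally, the tori $T_j$ have disjoint collars of width $\mu/4$ in $H_*$, in which the areas of the parallel tori are at least $\area(T_j)$. Hence $\sum_j\area(T_j)\leq C\vol(H)$.
\qed

\medskip
We call the complex $\Lambda$, with its numbered pairs of edge loops, a {\it diagram} of $H$.

\begin{cor}\label{diagrams}
There are at most $V^{CV}$ diagrams of hyperbolic manifolds of volume at most $V$. A hyperbolic manifold obtained by filling some of the tori $T_j$ is determined by the diagram, the indices of the filled tori, and the coordinates of the filling slopes in the bases $m_j,l_j$.
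\end{cor}

\pf There are at most $n^{Cn}$ graphs of bounded valence on $n\geq 2$ vertices, and the loops are given by a list of at most $CV$ vertices. The data in the second statement determine the fundamental group of each component, so Mostow--Prasad rigidity applies.
\qed

\subsection{Presentations relative to abelian subgroups}

We say that a group $G$ has {\it size at most $t$} if
$$G=(A_1*\cdots*A_s)/\langle\langle R\rangle\rangle, \eqno{(2.2.1)}$$
where each $A_i$ is an abelian group with a finite generating set $S_i$, the disjoint union $S$ of the $S_i$ has at most $t$ elements, and $R$ is a set of at most $t$ words in $S^{\pm1}$, each of length at most $3$. No bound is placed on the relations which hold inside the groups $A_i$.

\begin{prop}\label{size}
Let $M\in{\cal B}$ with $\vol(M)\leq V$. There is a quotient $G$ of $\pi_1(M)$, of size at most $CV$, through which every homomorphism from $\pi_1(M)$ to the group of a hyperbolic manifold factors. If $M$ is hyperbolic we can take $G=\pi_1(M)$. If $\partial M\neq\emptyset$, the homomorphism $\pi_1(\partial M)\to G$ factors through $A_1$.
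\end{prop}

\pf Suppose that $M$ is hyperbolic. Collapsing a maximal tree in $\Lambda$ gives a presentation of $\pi_1(M_*)$ with at most $CV$ generators and relators, the relators having length at most $3$. Regard each generator as generating an infinite cyclic factor. For each $j$ add an abelian factor generated by $m_j$ and $l_j$, namely $\pi_1(U_j)$ for a tube and $\pi_1(T_j)$ for a cusp. Now equate $m_j$ and $l_j$ with the corresponding words. These relations have total length at most $CV$, so they can be broken into relations of length $3$ using at most $CV$ further generators.

Now let $M$ be the exterior of a knot in $S^3$, and $\rho$ a homomorphism from $\pi_1(M)$ to the group of a hyperbolic manifold. The target is torsion free, and the centraliser of each of its non-trivial elements is abelian. We use the standard description of the JSJ decomposition of $M$ (see \cite{Bu}). Its dual graph is a tree. Each JSJ torus, and also $\partial M$, bounds a knot exterior in $M$, which we call its inside. The group of the inside is normally generated by a meridian on the torus. Each Seifert piece is a torus knot space, a cable space, or a composing space. In the last case the fibre is a meridian of the inside of the outer boundary torus of the piece.

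Every Seifert piece has abelian image. This is clear if $\rho$ does not kill the fibre. If it does, then it kills the exceptional fibres too. Thus a torus knot space has trivial image, a cable space has cyclic image, and a composing space has trivial image because a meridian has been killed.

Shrink the hyperbolic pieces slightly and let $P$ be a component of the closure of their complement. It is a collar of a torus or a union of Seifert pieces. A piece with non-trivial image has an outer torus with non-trivial image. So the pieces of $P$ with non-trivial image form a subtree, joined along tori with non-trivial image. It follows that $\rho(\pi_1(P))$ is abelian.

Let $G$ be obtained from $\pi_1(M)$ by killing the commutator subgroup of each $\pi_1(P)$. Since $P\subset S^3$, the group $H_1(P)$ is generated by $H_1(\partial P)$. Take $H_1(P)$ as an abelian factor, with two generators for each boundary torus, these being $m_j,l_j$ when the torus faces a hyperbolic piece. Present the hyperbolic pieces as in the first paragraph and identify corresponding generators. This presents $G$ with size at most $CV$.
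\qed

\section{Drilling and first Betti numbers}\label{drilling}

\subsection{Subgroups of stars of groups}

\begin{lemma}\label{core}
Let $K$ be a finitely generated, non-abelian, torsion free, discrete subgroup of $PSL_2(\mathbb C)$ of infinite covolume, with $n$ cusps of rank two. Then $b_1(K)\geq n+2$.
\end{lemma}

\pf By \cite{Mc}, $\mathbb H^3/K$ has a compact irreducible core with one boundary torus for each cusp of rank two. As $K$ is not abelian, any boundary torus is incompressible and so faces such a cusp. As the volume is infinite, some boundary component has genus at least $2$. The first Betti number of the core is at least the total genus of its boundary.
\qed

\medskip
A group is {\it locally indicable} if each of its non-trivial finitely generated subgroups has $b_1\geq1$. Free abelian groups have this property. So does the group of an irreducible manifold with non-empty boundary, again by consideration of compact cores.

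\begin{lemma}\label{star}
Let $X$ be a hyperbolic manifold and let $P_1,\ldots,P_n$ be the groups of distinct components of $\partial X$. Let $E$ be obtained from $\pi_1(X)$ by amalgamating a locally indicable group $E_j\supseteq P_j$ along each $P_j$. If $K\subseteq E$ is finitely generated and $b_1(K)\leq1$, then $K$ is abelian, or is conjugate into some $E_j$, or contains a finite index subgroup of a conjugate of $\pi_1(X)$.
\end{lemma}

\pf Assume that the last conclusion fails. The action on the Bass--Serre tree of $E$ expresses $K$ as the group of a finite graph of groups. The edge groups are free abelian of rank at most $2$, so the vertex groups are finitely generated. Call a vertex {\it central} if it comes from $\pi_1(X)$. Each edge has exactly one central endpoint.

Delete the edges with trivial group. Then $K$ is the free product of a free group and the groups $K'$ of the remaining components. It suffices to show that each $K'$ is abelian, or is conjugate into some $E_j$, or has $b_1(K')\geq2$. For then every non-trivial free factor has $b_1\geq1$, so there is at most one, and it is of one of the first two kinds.

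Consider one component. Distinct edges at a central vertex of the tree correspond to distinct parabolic fixed points. Hence if a central vertex has abelian group and meets an edge of the component, it meets only that edge, and the two groups coincide. Delete all such vertices and edges; this does not change $K'$. Unless we are left with a single vertex whose group is abelian or conjugate into some $E_j$, there is now at least one central vertex, and all central vertex groups are non-abelian. The Mayer--Vietoris sequence gives
$$b_1(K')\;\geq\;1+\sum_v\big(b_1(K_v)-1\big)-\sum_e\big(b_1(K_e)-1\big).$$
The last sum is the number of edges of rank two. By Lemma \ref{core}, a central vertex which meets $n_v$ such edges contributes at least $n_v+1$ to the first sum. The other vertices contribute at least $0$, by local indicability. Thus $b_1(K')\geq2$.
\qed

\subsection{Lifts to link exteriors}

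From here to the end of \S\ref{straight}, $G$ is a finitely generated group with $b_1(G)\leq1$ and $\rho:G\to\pi_1(N)$ is a homomorphism. We assume that one of the following holds: \\
\indent (a) $N$ is hyperbolic and the image of $\rho$ is not abelian; \\
\indent (b) $N$ is the exterior of a knot in $S^3$ with non-empty hyperbolic part, and $\rho$ is onto. \\
In case (a) we regard $N$ as its own unique hyperbolic piece.

Let $L$ be a link in a hyperbolic piece $Y$ of $N$, and write $Y_L$ and $N_L$ for its exteriors in $Y$ and $N$. We call $L$ {\it independent} if its components are homotopic in $Y$ to non-zero powers of pairwise distinct unoriented primitive closed geodesics. A union of disjoint simple closed geodesics is an example, and in that case $Y_L$ is hyperbolic \cite{Ko}.

For a geodesic link, let $P_j$ be the peripheral group of the $j$th component and $\beta_j\in P_j$ its meridian. Following \cite{AL}, a {\it Dehn extension} of $\pi_1(N_L)$ is obtained by amalgamating $P_j+\Z\frac{\beta_j}{n}$ along each $P_j$, for some $n\geq1$. It has the same rational first cohomology as $N_L$. Killing the elements $\beta_j/n$ maps it onto $\pi_1(N)$.

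\begin{prop}\label{lift}
Let $L\subset Y$ be an independent link. Let $E$ be either $\pi_1(N_L)$ or, if $L$ is geodesic, a Dehn extension of it. Suppose that $\rho$ lifts to a homomorphism $G\to E$. \\
$(1)$ In case {\rm (a)}, $L$ has at most $b_1(G)$ components, and if $L$ is geodesic then $b_1(N_L)\leq b_1(G)$. \\
$(2)$ In case {\rm (b)}, $L$ is empty.
\end{prop}

\pf If $L$ is empty, (1) holds because $\rho(G)$ has finite index by Lemma \ref{core}. So let $L=L_1\cup\cdots\cup L_r$ with $r\geq1$. We first find a hyperbolic manifold $X\subseteq Y_L$, bounded by $\partial Y$ and by tori incompressible in $Y_L$, whose complementary regions in $Y$ are solid tori or lie in balls. If $L$ is geodesic, take $X=Y_L$.

In general $Y_L$ is irreducible with incompressible boundary, since the $L_i$ are essential in $Y$. Consider the JSJ tori of $Y_L$ together with the boundaries of the neighbourhoods of the $L_i$. None of them is parallel into $\partial Y$, since no $L_i$ is peripheral. So each is compressible in $Y$, and bounds a region which is a solid torus or lies in a ball. Such a region has abelian image in $\pi_1(Y)$, while its complement carries all of $\pi_1(Y)$. Therefore any two regions are disjoint or nested, and the complement $X$ of the maximal ones is a JSJ piece of $Y_L$.

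Replace each maximal region which lies in a ball by a solid torus mapped into that ball. This gives a proper degree one map from a Dehn filling of $X$ to $Y$. Hence $X$ has positive simplicial volume, and so it is hyperbolic.

By independence, the $L_i$ lie in distinct complementary solid tori $R_i$, and their winding numbers in these are non-zero. The splitting of $E$ along $\partial X$ has the form considered in Lemma \ref{star}. The image of each $E_j$ in $\pi_1(N)$ is abelian in case (a), and is a proper subgroup in case (b). So the image $K$ of the lift contains a finite index subgroup of a conjugate of $\pi_1(X)$.

(1) It follows that $b_1(G)$ is at least the rank of $H^1(N_L;\Q)\to H^1(X;\Q)$. For a geodesic link this rank is $b_1(N_L)$. In general let $Z$ be the closure of $N\setminus(R_1\cup\cdots\cup R_r)$. Since the winding numbers are non-zero, $H^1(N_L;\Q)\to H^1(Z;\Q)$ is an isomorphism. The restriction from $Z$ to $\partial Z$ has rank at least $r$, and $\partial Z\subseteq X$. Thus $r\leq b_1(G)$.

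(2) The linking numbers with the knot and with $L_1$ define two homomorphisms $E\to\Q$. The first is non-zero on $K$ because $\rho$ is onto. On the other hand, $K$ contains a conjugate of a non-zero power of the meridian of $R_1$. On this element the first homomorphism vanishes and the second does not. Hence $b_1(K)\geq2$, a contradiction.
\qed

\section{Straight complexes}\label{straight}

We now suppose in addition that $G$ is presented as in (2.2.1) with size at most $t$, where $t\geq2$, and that $\rho(s)\neq1$ for every $s\in S$. Factors with no generators are omitted.

\subsection{Construction}

Let $H$ be the hyperbolic part of $N$. Let $H_0$ be obtained from $H$ by removing cusp neighbourhoods, contained in $\{d\leq\mu/2\}$, whose boundaries have total area at most $1$. By a theorem of Leeb \cite{Le}, $N$ carries a smooth metric of non-positive curvature which is a flat product near $\partial N$. His construction alters the metric of a hyperbolic piece only by rescaling it and by deforming it far out in the cusps. So we may assume that the metric is a constant multiple of the hyperbolic one on each component of $H_0$. If $N$ is closed we simply use its hyperbolic metric. Lengths and areas in $H_0$ will always be measured in the hyperbolic metric.

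Each $\rho(A_i)$ is free abelian of rank $1$ or $2$. It therefore acts by translations on a geodesic or on a flat plane in the universal cover $\tilde N$. We define a based complex $B_i$, with a map to $N$, as follows.
\begin{itemize}
\item If the rank is $2$, let $B_i$ be a finite presentation complex of $A_i$ on the generators $S_i$. Map it to the image of the flat plane, sending edges to geodesics. This image misses $H_0$.
\item If the rank is $1$ and the axis covers a short geodesic $c_j$ of $H$, we call $A_i$ {\it short}. Again let $B_i$ be a finite presentation complex of $A_i$ on $S_i$, and map it to $c_j$, sending edges to geodesics.
\item Otherwise we call $A_i$ {\it long}. Let $B_i$ be the circle which is the quotient of the axis by $\rho(A_i)$. Choose its base point outside all admissible tubes. This is possible because the only closed geodesic in such a tube is its core.
\end{itemize}

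Join a vertex $*$ to the base point of each $B_i$ by an edge. For each word of $R$ attach a polygon with three sides for each letter: an edge from $*$ to $B_i$, the loop in $B_i$ representing the letter, and the edge back. Call the resulting complex $Q$. Its fundamental group is the quotient of $G$ obtained by replacing each long $A_i$ by $\rho(A_i)$, and $\rho$ factors through it.

We realise $\rho$ by a map $f:Q\to N$ as follows. Send the edges at $*$ to non-constant geodesics in the appropriate homotopy classes. Lift the boundary of each polygon to $\tilde N$, and cone it by geodesics to a point which lies on none of the lines containing its sides. This divides the polygons into at most $9t$ ruled triangles with geodesic sides.

The curvature of a ruled triangle is at most the ambient sectional curvature. So by the Gauss--Bonnet theorem, the part of each triangle lying over $H_0$ has area at most $\pi$. The total area over $H_0$ is thus at most $9\pi t$.

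\subsection{A bound on volume}\label{volume}

\begin{prop}\label{vol}
$\vol(H)\leq 9\pi t+1$.
\end{prop}

\pf Let $O$ be a component of $H_0\setminus f(Q)$, lying in the piece $Y$. We claim that the image of $\pi_1(O)$ in $\pi_1(Y)$ is abelian. Otherwise it contains a Schottky group of rank two. The axes of such a group do not form a locally finite family, so they cover infinitely many closed geodesics of $Y$. Hence $O$ contains an independent link $L$ with two components. Since $f(Q)$ misses $L$, the homomorphism $\rho$ lifts to $\pi_1(N_L)$, contrary to Proposition \ref{lift}.

The claim holds equally for small perturbations of $f$. So, at the cost of an arbitrarily small change of area, we may assume for this proof that $f$ is in general position. Each $O$ then has piecewise smooth boundary, and it lifts to the quotient of $\mathbb H^3$ by an abelian group. This quotient carries a unit vector field of divergence at least $2$, namely the gradient of a Busemann function or of the distance from an axis. The divergence theorem gives $2\vol(O)\leq\area(\partial O)$. Summing over $O$ counts both sides of each triangle, and so $2\vol(H_0)\leq18\pi t+1$. The cusp neighbourhoods which were removed have volume at most $1/2$.
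\qed

\subsection{Recovering the meridians}\label{meridians}

By (2.1.1), the coarea formula and Sard's theorem, we can choose admissible tubes $U_j$ about the short geodesics $c_j$ with the following properties. The tori $T_j=\partial U_j$ miss the images of the vertices of $Q$ and are transverse to its edges and triangles, and the graphs $F_j=f^{-1}(T_j)$ satisfy
$$\sum_j\length(F_j)\leq Ct.$$
Fix a diagram of $H$ for these tubes. Set $Q_j=f^{-1}(U_j)$, and let $\beta_j$ be the meridian of $U_j$. Define
$${\cal K}_j=\hbox{image}\big(H_2(Q_j,F_j;\Q)\stackrel{\partial}{\longrightarrow}H_1(F_j;\Q)\stackrel{f_*}{\longrightarrow}H_1(T_j;\Q)\big).$$
This subspace dies in $H_1(U_j;\Q)$, so it is either $0$ or $\Q\beta_j$. In the latter case we say that $U_j$ is {\it pierced}.

\begin{prop}\label{pierced}
Let $L$ be the union of the cores of the tubes which are not pierced. In case {\rm (a)} we have $b_1(N_L)\leq b_1(G)$, and in case {\rm (b)} $L$ is empty.
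\end{prop}

\pf Suppose that ${\cal K}_j=0$. Identify $U_j$ with $D^2\times S^1\subset\mathbb C^2$ and write $f|Q_j=(f_1,f_2)$. The class of $f_1|F_j:F_j\to S^1$ vanishes on $\partial H_2(Q_j,F_j;\Q)$, so its coboundary in $H^2(Q_j,F_j;\Z)$ has finite order. Hence for some $n\geq1$, which we take to be the same for all such $j$, the map $f_1^n|F_j$ extends to a map $g_j:Q_j\to S^1$.

Remove the interiors of the unpierced tubes from $N$. Attach a torus $S^1\times S^1$ to each new boundary component by the covering $(u,v)\mapsto(u^n,v)$, and call the result $\hat N$. Its fundamental group is a Dehn extension of $\pi_1(N_L)$. Define $\hat f:Q\to\hat N$ to be $(g_j,f_2)$ on each of these $Q_j$, and $f$ elsewhere.

Let $N'$ be obtained from $N$ by collapsing each meridian disc of the unpierced tubes to a point. The quotient map $N\to N'$ is a homotopy equivalence. There is also a natural map $\hat N\to N'$, and $\hat f$ and $f$ induce the same map $Q\to N'$. Thus $\rho$ lifts to the Dehn extension, and Proposition \ref{lift} applies.
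\qed

\medskip
The number of cells of $Q_j$ has no bound in terms of $t$, and neither do the coordinates of $\beta_j$. We show next that all the subspaces ${\cal K}_j$ can nevertheless be computed from a bounded amount of data, together with the groups $A_i$.

Consider the translates of the curve $m_j$ in the flat torus $T_j$. The mean number of points of $F_j$ mapped to a translate is at most
$$\frac{\length(m_j)\length(F_j)}{\area(T_j)}\leq C\length(F_j),$$
by Lemma \ref{thick}(1). The same is true for $l_j$. So we can choose translates $m_j',l_j'$, which are transverse to the edges of $F_j$ and miss its vertices, so that the total number of intersection points, summed over all $j$, is at most $Ct$. Orient $T_j$ so that $m_j\cdot l_j=1$. Intersection with $m_j'$ and $l_j'$ identifies $H_1(T_j;\Q)$ with $\Q^2$.

A {\it face of index $j$} is a component of the preimage of $U_j$ in one of the triangles. The lifts of $U_j$ to $\tilde N$ are convex, so each side and each ruling of a lifted triangle meets each of them in a connected set. Thus a face meets each side of its triangle in at most one interval. Moreover a face is a disc, since a ruling through a hole would meet the face on both sides of the hole.

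The pair $(Q_j,F_j)$ is therefore a relative CW complex. Its $2$-cells are the faces of index $j$ and the $2$-cells of those $B_i$ which map to $c_j$. Its $1$-cells are the edges $s\in S_i$ of these $B_i$, together with the components of the preimage of $U_j$ in the other edges of $Q$. We call the latter {\it segments}. Orient all the cells.

The relative boundary of a face is a signed sum of $1$-cells, one for each side of the triangle that it meets. This includes the case of a side which wraps around a long circle $B_i$: the side begins and ends outside the tubes, so its intersection with a face maps onto a single segment. The rest of the boundary of a face $D$ lies in $F_j$. Let $w(D)\in\Z^2$ be the pair of its algebraic intersection numbers with $m_j'$ and $l_j'$. By our choice of these curves,
$$\sum_D|w(D)|\leq Ct. \eqno{(4.3.1)}$$

Call a face $D$ {\it special} if it meets all three sides of its triangle, or has an edge $s\in S$ as a side, or has $w(D)\neq0$. Call it {\it ordinary} otherwise. Two disjoint discs in a triangle cannot both meet all three sides, and each triangle has at most one side in the $B_i$. So by (4.3.1) there are at most $Ct$ special faces in all.

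Let $W$ be the rational vector space with basis the segments of all the $Q_j$, modulo the relative boundaries of the ordinary faces. Each of these relations has at most two terms, with coefficients $\pm1$. Join two segments whenever they occur in the same relation. Each connected class then contributes a summand of dimension $0$ or $1$ to $W$. Consequently $W$ has a basis such that every segment is sent to $0$ or to plus or minus a basis vector. The boundary of a special face is thus a signed sum of at most three basis vectors of $W\oplus\Q^S$.

The {\it code} of $f$ is a list of the special faces, recording for each face $D$ its index, the vector $w(D)$, and its boundary in $W\oplus\Q^S$. The basis vectors of $W$ are numbered in the order in which they first appear in the list.

Let $Z_j$ be the rational vector space with basis the special faces of index $j$. Using the projections $\Q^{S_i}\to A_i\otimes\Q$, we obtain linear maps
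$$\Delta_j:Z_j\longrightarrow W\oplus\bigoplus_i(A_i\otimes\Q),\qquad w:Z_j\longrightarrow\Q^2.$$

\begin{prop}\label{code}
There are at most $t^{Ct}$ possible codes, and
$${\cal K}_j=w(\ker\Delta_j)$$
for every $j$. In particular, the code and the presentation {\rm (2.2.1)} determine which tubes are pierced, and the meridian of each pierced tube in the basis $m_j,l_j$.
\end{prop}

\pf There are at most $Ct$ tubes, by Proposition \ref{vol} and Lemma \ref{thick}. So a code is a list of at most $Ct$ integers, each of absolute value at most $Ct$.

A class in $H_2(Q_j,F_j;\Q)$ is a rational $2$-chain whose relative boundary is zero. The relative boundaries of the ordinary faces span the relations defining $W$. The boundaries of the $2$-cells of a short $B_i$ span the kernel of $\Q^{S_i}\to A_i\otimes\Q$. Hence an element $z\in Z_j$ is the special part of a relative cycle if and only if $\Delta_j(z)=0$. The image of such a cycle in $H_1(T_j;\Q)=\Q^2$ is $w(z)$, because $w$ vanishes on ordinary faces and the $2$-cells of the $B_i$ miss $F_j$.
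\qed

\section{Counting quotients}\label{counting}

\subsection{Proofs of the main results}

\begin{thm}\label{groups}
Let $G$ be a group of size at most $t$, where $t\geq2$, and suppose that $b_1(G)\leq1$. \\
$(1)$ There is a list of at most $t^{Ct}$ hyperbolic manifolds $X$, with $b_1(X)\leq b_1(G)$, such that every hyperbolic manifold whose group receives a homomorphism from $G$ with non-abelian image is on the list or is a Dehn filling of a manifold on the list. \\
$(2)$ There are at most $t^{Ct}$ possibilities for the hyperbolic part of the exterior of a knot in $S^3$ whose group is a quotient of $G$.
\end{thm}

\pf Fix a presentation (2.2.1), and let $\rho:G\to\pi_1(N)$ be as in case (a) or (b). Let $S_\rho$ be the set of elements of $S$ killed by $\rho$. Divide each $A_i$ by the elements of $S_\rho\cap S_i$, and erase them from $S$ and from the words of $R$. This gives a presentation of size at most $t$ of a quotient of $G$. It depends only on $S_\rho$, and \S\ref{straight} applies to it.

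Associate to $\rho$ the set $S_\rho$, the diagram of $H$, and the code. By Corollary \ref{diagrams} and Propositions \ref{vol} and \ref{code}, there are at most $t^{Ct}$ such triples.

Let $X$ be obtained from $H$ by drilling out the cores of the unpierced tubes. It is hyperbolic, and it is the filling of $H_*$ along the meridians of the pierced tubes. By Proposition \ref{code} and Corollary \ref{diagrams}, it is determined by the triple. In case (a), $N$ is $X$ or a Dehn filling of $X$, and $b_1(X)\leq b_1(G)$ by Proposition \ref{pierced}. In case (b), the same proposition shows that $X=H$.
\qed

\medskip
\noindent{\bf Proofs of Theorems \ref{main} and \ref{knots}.} Theorem \ref{main} follows from Proposition \ref{size} and Theorem \ref{groups}(1). The manifolds on the list have at most one cusp, so their Dehn fillings are closed. A virtual epimorphism to the group of a hyperbolic manifold has non-abelian image. Hence every $N$ in Theorem \ref{knots}(1) is itself on the list. When $M$ is hyperbolic, $\pi_1(M)$ has size at most $CV$, and so Theorem \ref{knots}(2) follows from Theorem \ref{groups}(2).
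\qed

\medskip
\noindent{\bf Proof of Theorem \ref{filling}.} Let $G$ be the group given by Proposition \ref{size}, and let $G(\alpha)$ be obtained by killing $\alpha$ in the factor $A_1$. Then $b_1(G(\alpha))=0$. A non-trivial homomorphism $\pi_1(M(\alpha))\to\pi_1(N)$ has non-abelian image. It induces a homomorphism $\rho:G\to\pi_1(N)$ which factors through $G(\alpha)$, and $N$ is closed by Proposition \ref{lift}(1).

Form the triple and the manifold $X$ associated to $\rho$ in the proof of Theorem \ref{groups}. If every tube is pierced, then $N=X$. Otherwise exactly one tube $U_j$ is not pierced, and $X$ is a knot manifold with boundary $T_j$. Since $w(\ker\Delta_j)=0$, there is a linear map $\psi:\hbox{image}(\Delta_j)\to\Q^2$ with $w=\psi\circ\Delta_j$. Let $\iota:H_1(\partial M;\Q)\to A_1\otimes\Q$ be the natural map. Define $\phi$ to be $\psi\circ\iota$ on the subspace where this makes sense, and fix a linear extension to $H_1(\partial M;\Q)$. The diagram marks the basis $m_j,l_j$ of the peripheral group of $X$, so the pair $(X,\phi)$ can be chosen to depend only on the triple.

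A straight complex for $G(\alpha)$ is obtained from the one for $G$ by adding at most one $2$-cell to $B_1$. The tubes, faces and code are unchanged. By Proposition \ref{pierced}, all the tubes are now pierced. So Proposition \ref{code} gives an element $z\in Z_j$ with $w(z)\neq0$ and $\Delta_j(z)=q\,\iota(\alpha)$ for some $q\in\Q$. Here $q\neq0$, because $w(\ker\Delta_j)=0$. Therefore $\phi(\alpha)=w(z)/q$ is a non-zero multiple of $\beta_j$, and $N\cong X(\phi(\alpha))$.
\qed

\subsection{Lower bounds}

\begin{exa}\label{exponential}
{\rm For each $n\geq1$ there is a hyperbolic knot manifold $M$, with $H_1(M)\cong\Z$ and $\vol(M)\leq Cn$, whose group maps onto the groups of $2^n$ distinct hyperbolic knot manifolds. The construction uses surgery on null-homotopic knots, as in \cite{BW}.

Call a Haken manifold other than a ball {\it excellent} if it has incompressible boundary and contains no essential annulus or torus. Myers \cite{My} showed that every knot in a manifold with no sphere in its boundary is homotopic to a knot with excellent exterior. All but finitely many surgeries on such a knot are excellent, by Thurston's Dehn surgery theorem applied to the double along the boundary components of genus at least two. A union of excellent manifolds along such boundary components is again excellent.

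Cut a solid torus along two parallel Heegaard surfaces of genus two, obtaining a handlebody, a product, and a compression body. In each of them perform $1/q$ surgery, with $q$ large, on a null-homotopic knot with excellent exterior. Call the results $Y_-,Y,Y_+$. Let $c\subset Y$ be a further null-homotopic knot with excellent exterior. Glue together $Y_-$, a chain of $n$ copies of $Y$, and $Y_+$. The result is a knot manifold with first homology $\Z$.

For $I\subseteq\{1,\ldots,n\}$, let $X_I$ be obtained by drilling $c$ out of the copies of $Y$ indexed by $I$. It is hyperbolic. It can be triangulated with at most $Cn$ tetrahedra, so its volume is at most $Cn$. Let $N_I$ be the result of $1/q_i$ filling on the $i$th copy of $c$, for each $i\in I$. Then $H_1(N_I)\cong\Z$. Set $M=N_{\{1,\ldots,n\}}$. The peripheral group of $c$ dies in $\pi_1(Y)$, so $\pi_1(M)$ maps onto every $\pi_1(N_I)$.

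If the $q_i$ are large, each $N_I$ is hyperbolic, with volume at most that of $X_I$. By the Dehn surgery theorem and the estimates of \cite{NZ}, there are constants $a,b>0$, depending only on $n$, such that the surgery cores have lengths between $aq_i^{-2}$ and $bq_i^{-2}$, while all the other primitive closed geodesics have length at least $a$. If $q_1$ is large and the $q_i$ grow quickly enough, the lengths of the short geodesics of $N_I$ determine $I$. Thus the $2^n$ manifolds $N_I$ are distinct.}
\end{exa}

\begin{rem}\label{hypotheses}
{\rm The hypotheses on the target and on $b_1$ are both needed. The $(2,n)$ torus knot has volume zero, and its group maps onto that of the $(2,d)$ torus knot for every divisor $d$ of the odd integer $n$. A two-component boundary link has $b_1=2$, and its group maps onto the free group of rank two. It therefore maps onto every two-bridge knot group, and these knots have unbounded volume.}
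\end{rem}

\footnotesize
\begin{thebibliography}{XXXXX}

\bibitem[AL]{AL} I. Agol and Y. Liu, \emph{Presentation length and Simon's conjecture}, J. Amer. Math. Soc. \textbf{25} (2012), 151--187.

\bibitem[BB]{BB} M. Boileau and S. Boyer, \emph{On character varieties, sets of discrete characters, and non-zero degree maps}, arXiv:math/0701384.

\bibitem[BBRW]{BBRW} M. Boileau, S. Boyer, A. W. Reid and S. Wang, \emph{Simon's conjecture for two-bridge knots}, Comm. Anal. Geom. \textbf{18} (2010), 121--143.

\bibitem[BRW]{BRW} M. Boileau, J. H. Rubinstein and S. Wang, \emph{Finiteness of $3$-manifolds associated with non-zero degree mappings}, Comment. Math. Helv. \textbf{89} (2014), 33--68.

\bibitem[BW]{BW} M. Boileau and S. Wang, \emph{Non-zero degree maps and surface bundles over $S^1$}, J. Diff. Geom. \textbf{43} (1996), 789--806.

\bibitem[Bu]{Bu} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. \textbf{52} (2006), 319--359.

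\bibitem[BGLM]{BGLM} M. Burger, T. Gelander, A. Lubotzky and S. Mozes, \emph{Counting hyperbolic manifolds}, Geom. Funct. Anal. \textbf{12} (2002), 1161--1173.

\bibitem[Co]{Co} D. Cooper, \emph{The volume of a closed hyperbolic $3$-manifold is bounded by $\pi$ times the length of any presentation of its fundamental group}, Proc. Amer. Math. Soc. \textbf{127} (1999), 941--942.

\bibitem[DP]{DP} T. Delzant and L. Potyagailo, \emph{On the complexity and volume of hyperbolic $3$-manifolds}, Israel J. Math. \textbf{193} (2013), 209--232.

\bibitem[Ki]{Ki} R. Kirby, \emph{Problems in low-dimensional topology}, in Geometric Topology, AMS/IP, 1997.

\bibitem[Ko]{Ko} S. Kojima, \emph{Isometry transformations of hyperbolic $3$-manifolds}, Topology Appl. \textbf{29} (1988), 297--307.

\bibitem[Le]{Le} B. Leeb, \emph{$3$-manifolds with(out) metrics of nonpositive curvature}, Invent. Math. \textbf{122} (1995), 277--289.

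\bibitem[Li]{Li} Y. Liu, \emph{Finiteness of nonzero degree maps between three-manifolds}, J. Topol. \textbf{13} (2020), 237--268.

\bibitem[Mc]{Mc} D. McCullough, \emph{Compact submanifolds of $3$-manifolds with boundary}, Quart. J. Math. \textbf{37} (1986), 299--307.

\bibitem[My]{My} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem[NZ]{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem[SP]{SP} P. S\'anchez-Peralta, \emph{Simon's knot genus problem and Lewin $3$-manifold groups}, arXiv:2603.26580.

\bibitem[SW]{SW} D. Silver and W. Whitten, \emph{Knot group epimorphisms}, J. Knot Theory Ramifications \textbf{15} (2006), 153--166.

\bibitem[So]{So} T. Soma, \emph{Non-zero degree maps to hyperbolic $3$-manifolds}, J. Diff. Geom. \textbf{49} (1998), 517--546.

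\bibitem[Wh]{Wh} M. White, \emph{A diameter bound for closed, hyperbolic $3$-manifolds}, preprint, 2001.

\end{thebibliography}
\end{document}
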